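# Scales at every level $\Sigma^1_m$ when all projective sets are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steel, Hauser and Schindler determined the consistency strength of the statement that all projective sets are Lebesgue measurable, have the Baire property, and have projective scales and uniformizations. We show that at exactly the same strength the scales and uniformizations can be obtained with no loss of complexity: $\boldsymbol\Sigma^1_m$ can have the scale and uniformization properties for every $m\ge2$ while all projective sets are regular. This answers two questions of Hoffelner and Müller for the boldface pointclasses. It also gives a negative answer to a level-by-level version of the twelfth Delfino problem.

## 1. Introduction

Call a set of reals *regular* if it is Lebesgue measurable and has the Baire property. Consider the following theories.

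* **(T1)** ZFC + all projective sets are regular + every projective relation has a projective uniformization.
* **(T2)** ZFC + all projective sets are regular + every projective set has a projective scale.
* **(T3)** ZFC + there are cardinals $\kappa_0<\kappa_1<\cdots$ such that for every $n$ and every $X\subseteq\sup_i\kappa_i$ there is an elementary $j:V\to M$ with $M$ transitive, $\operatorname{crit}(j)=\kappa_n$ and $X\in M$.

Woodin [15] asked whether (T1) implies projective determinacy (PD). This became the twelfth Delfino problem [2], and Steel answered it negatively; see [3].

### Previous results

Schindler's paper [12] has two main results. The first is the construction of the core model $K$ when $0^{\rm hg}$ ("zero hand-grenade") does not exist. Jensen and Steel [8] later constructed $K$ assuming only that there is no inner model with a Woodin cardinal. The second result, which motivated the first, is the one we strengthen.

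**Theorem A** (Steel; Hauser–Schindler [6]; Schindler [12, Theorem 9.1]). *(T1), (T2) and (T3) are equiconsistent.*

Theorem A does not control the level of the scale or of the uniformizing function. The known level-by-level results include the following.

* Under PD all projective sets are regular, and $\boldsymbol\Pi^1_{2k+1}$ and $\boldsymbol\Sigma^1_{2k+2}$ have the scale and uniformization properties. These properties then fail for $\boldsymbol\Sigma^1_{2k+1}$ (Moschovakis [9]).
* In $L$, every $\Sigma^1_m$ with $m\geq 2$ has the uniformization property (Addison [1]), but regularity fails at $\Delta^1_2$.
* For each fixed $n$, Hoffelner and Müller [7] force over the canonical model with $n$ Woodin cardinals to make all $\boldsymbol\Sigma^1_{n+2}$ sets regular, with $\Sigma^1_m$-uniformization for all $m\ge n+2$. Their models have a $\Delta^1_{n+3}$ wellorder, so regularity fails at the next level.

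Hoffelner and Müller ask whether global $\Sigma$-uniformization is compatible with the regularity of all projective sets, or even just with their measurability [7, Questions 5 and 6].

### New results

**Theorem 1.** *The following theory is equiconsistent with (T1)–(T3).*

* **(T4)** *ZFC + all projective sets are regular + there is a real $r$ such that, for every $m\ge2$ and every real $z$, the pointclass $\Sigma^1_m(r,z)$ has the scale property and the uniformization property.*

In particular, (T4) gives both properties for every $\boldsymbol\Sigma^1_m$ with $m\ge2$. It therefore refutes $\boldsymbol\Pi^1_3$-reduction, and hence $\boldsymbol\Delta^1_2$-determinacy [9, 4B and 6B].

**Corollary 2.** *The statement "all projective sets are regular, and every $\boldsymbol\Sigma^1_{2k+2}$ has the scale and uniformization properties" follows from PD, but over ZFC it is equiconsistent with (T3). If consistent, it does not imply $\boldsymbol\Delta^1_2$-determinacy.*

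We do not know whether the parameter $r$ can be eliminated. We also do not settle the two questions at the end of [12], on $\boldsymbol\Pi^1_{2k+1}$-uniformization and on parameter-free uniformization.

### Method and credit

As Steel did, we collapse the supremum of $\omega$ strong cardinals of a mouse. Several further ideas come from earlier work.

* Classes of "good" mice whose definitions cost one quantifier per strong cardinal come from Steel and from Hauser–Schindler [3, 6]; compare [4].
* Ordering branches in different mice by comparing the mice is an idea from Steel's solution.
* Proposition 5.2 is a form of Woodin's absoluteness theorem for collapsed strong cardinals.

We prove the versions we need, since exact levels matter. We obtain a $\Pi^1_{n+2}(r)$ class of mice that certifies exactly the true $\Sigma^1_{n+3}$ statements.

The main new step is to minimize first the position of the certifying mouse in the mouse order, and only then the branch. Every competitor of a good mouse $M$ then embeds into an initial segment of an iterate of $M$, and so is automatically good. Thus minimality is a $\Pi^1_2(r)$ condition, for every $n$.

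## 2. Background on mice

Premice are Jensen-indexed, as in [12, §1] and [16], and are below $0^{\rm hg}$ [12, Definition 2.3]. We write $o(M)$ for the height of $M$, $M|\nu$ for its initial segment of height $\nu$, and $M\|\nu$ for that segment without its top extender. We write $M\prec N$ if $M\trianglelefteq N$ and $M$ is an elementary substructure of $N$.

Let $F$ be an extender on the sequence of $M$, with index $\nu$ and critical point $\kappa$, and put $\lambda_F=F(\kappa)$. Then $M\|\nu$ is the ultrapower of $M\|\kappa^{+M\|\nu}$ by $F$. Its largest cardinal is $\lambda_F$, which is a regular limit cardinal there. In particular $F$ determines $\nu$.

Strongness in premice refers to the extender sequence: $\kappa$ is *strong in $M$* if the indices of extenders with critical point $\kappa$ are cofinal in $o(M)$.

A premouse is *plain* if it is passive and satisfies $\mathrm{ZFC}^-$. Plain premice are sound, and their non-dropping iteration maps are cofinal and fully elementary.

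Normal trees always use ultrapowers of the largest possible degree. An *iteration* is a sequence of at most $\omega$ normal trees, each on an initial segment of the last model of the previous one. Passing to a proper initial segment is a *truncation*.

We use the following standard facts [12, 14, 16].

**(F1) Branches.** In a normal tree, the extender taken from the $\alpha$-th model is applied to a model on the branch $[0,\alpha]$. A normal tree of limit length has exactly one cofinal branch [12, Lemmas 2.2 and 2.4].

So $M$ is *iterable* if no iteration of $M$ produces an ill-founded model, or infinitely many drops or truncations along a branch. Non-iterability is a $\Sigma_1$ property. Hence iterability is downward absolute, and for countable premice it is $\Pi^1_2$ in the codes.

**(F2) Agreement and drops.** If an extender with index $\nu$ is used, then later models agree with the current one below $\nu$ and have $\nu$ as a cardinal. If $F$ is the first extender used in a branch embedding $i$, then $F(X)=i(X)\cap\lambda_F$. If a branch drops, its final model is unsound, the model to which it last drops is the core of the final model, and the branch embedding from there is the core map.

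**(F3) Copying.** Let $\pi:M\to N$ be an elementary map between plain premice, with $N$ iterable. Every iteration of $M$ copies to an iteration of $N$ with the same pattern of drops and truncations. In particular $M$ is iterable. The copy maps commute with the iteration maps. They are $\Sigma_0$-elementary, and fully elementary on plain models. If all indices and truncations are above a limit cardinal $\tau$ of $M$, they agree with $\pi$ on $M|\tau$.

**(F4) Compatibility.** Let $F,F'$ be extenders on the sequences of premice, with the same domain. If $F(X)$ and $F'(X)$ agree below $\min(\lambda_F,\lambda_{F'})$ for all $X$, then $F=F'$. This is the initial segment condition below a superstrong cardinal [12, §1].

**(F5) Initial segments** [12, Corollary 1.3]. Let $M$ be an iterable active premouse whose top extender has critical point $\kappa$. If $\tau\in(\kappa^{+M},\rho_1(M)]$ is a cardinal of $M$, then $\kappa$ is strong in $M|\tau$.

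From (F2) and (F4) we get:

**(F6)** If two dropping branches have the same final model, then they apply the same extender at their last drops.

**Lemma 2.1.** *Let $M$ be plain and iterable, let $\tau$ be a limit cardinal of $M$, and let $\mathcal T$ be a normal tree on $M$ with all indices above $\tau$. Suppose a model $R$ of $\mathcal T$ has an extender with index $\nu>\tau$ and critical point $\kappa<\tau$. Then $\kappa$ is strong in $M|\tau$.*

*Proof.* Every model of $\mathcal T$ extends $M|\tau$ and has $\tau$ as a cardinal. If $\nu<o(R)$, then $\rho_1(R|\nu)\ge\tau$, and (F5) applies.

If $\nu=o(R)$, then $R$ is active, so the branch to $R$ drops. Let $R^*$ be the model to which it last drops. Extenders of $\mathcal T$ with critical point below $\tau$ cause no drop, so the embedding $R^*\to R$ is the identity on $\tau$. Thus the top extender of $R^*$ has critical point $\kappa$. Since $R^*$ is a proper initial segment of a model of $\mathcal T$, the first case applies. ∎

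A plain premouse is *tall* if it has height $\omega_1$ and has a largest cardinal, whose cofinality in the premouse is $\omega$. A well-founded ultrapower of a tall premouse by a countable total extender is tall, because the ultrapower map is continuous at the largest cardinal. So in a countable normal tree on a tall premouse, the models reached without a drop are tall, and the others are countable.

We shall compare countably many premice simultaneously. At each stage we take the least $\nu$ at which two current models of height at least $\nu$ disagree, and every side with an extender of index $\nu$ uses it. The comparison may continue given countable normal trees, provided their indices are below the first disagreement. We stop when there is no disagreement, or after $\omega_1$ stages.

**Lemma 2.2.** *Compare in this way countably many iterable plain premice, each countable or tall. If the comparison lasts $\omega_1$ stages, then at least two final models are uncountable. All uncountable final models are then equal, and they are tall non-dropping iterates of tall premice. In particular, if only one starting premouse is tall, the comparison stops at a countable stage.*

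*Proof.* Let $\nu_\alpha$ be the index used at stage $\alpha$. A side whose model has height below $\nu_\alpha$ takes no further part. Let $J$ be the set of sides to which this never happens. Then $|J|\ge2$, and the final models of the sides in $J$ have height at least $\omega_1$ and agree below $\omega_1$. The other final models are countable.

Call a side in $J$ *bounded* if it starts from a tall premouse, its main branch does not drop, and the image of the largest cardinal is below $\omega_1$. The final model of a bounded side is tall.

Consider an unbounded side in $J$. On a tail of its main branch there are no drops. Either the models on this tail are countable, or they are tall and the largest cardinal is sent above $\omega_1$. (It cannot be sent to $\omega_1$, having cofinality $\omega$.) In the second case, restrict the branch embeddings to the countable initial segments below the largest cardinal.

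Now use the reflection argument of the comparison lemma [14, Theorem 3.11]. Take a countable $X\prec H_\theta$ containing the comparison, with uncollapsing map $\sigma$, and let $\alpha=X\cap\omega_1$. For each unbounded side in $J$, the stage $\alpha$ lies on the main branch. The embedding $i_{\alpha,\omega_1}$ has critical point $\alpha$, sends it to $\omega_1$, and agrees with $\sigma$ on subsets of $\alpha$.

So $\omega_1$ is a limit cardinal in the final model of an unbounded side. By the agreement below $\omega_1$, the sides in $J$ are either all bounded or all unbounded. In the second case, (F4) shows that all the embeddings $i_{\alpha,\omega_1}$ begin with the same extender. All sides in $J$ use it at one stage $\beta\ge\alpha$. The other sides have stopped before $\alpha$, so there is no disagreement at stage $\beta$, a contradiction. ∎

## 3. The model

Until the end of Section 6 we fix a model $W$ of ZFC satisfying the following.

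> **(H)** $W=L[\mathcal W]$, where $\mathcal W$ is an iterable plain premouse with universe $H_{\lambda^+}$, whose strong cardinals form a sequence $\delta_0<\delta_1<\cdots$ of length $\omega$ with supremum $\lambda$.

Here $L[\mathcal W]$ is the least inner model containing the structure $\mathcal W$. Let $G\subseteq\operatorname{Col}(\omega,\lambda)$ be generic over $W$. **We work in $V=W[G]$.** Thus $\mathcal W$ is tall, and every real belongs to $\mathcal W[G]$. Let $r$ be a real coding $\mathcal W|\lambda$. Sections 3–6 prove:

**Theorem 3.** *$W[G]$ satisfies (T4), with this $r$.*

For an extender $E$ on the sequence of $\mathcal W$, put $N_E=\mathcal W|\lambda_E$.

**Lemma 3.1.**

1. *If $E$ is total with critical point $\delta_n$, then $\mathcal W|\delta_n\prec N_E$. The heights of these $N_E$ are cofinal in $\omega_1$.*
2. *The strong cardinals of $\mathcal W|\delta_n$ are $\delta_0,\dots,\delta_{n-1}$. Those of $\mathcal W|\lambda$ are the $\delta_i$, $i<\omega$.*

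*Proof.* (1) The ultrapower map sends $\mathcal W|\delta_n$ to $N_E$ and fixes its elements. Given $\alpha<\omega_1$, take the index $\nu$ of $E$ so large that $\mathcal W\|\nu$ sees that $\lambda$ is singular and $|\alpha|\le\lambda$. Since $\lambda_E$ is regular and is the largest cardinal there, $\lambda_E>\alpha$.

(2) The listed cardinals are strong in these segments by Lemma 2.1. If $\kappa$ is strong in $\mathcal W|\delta_n$, then it is strong in all the $N_E$ from (1), hence in $\mathcal W$. If $\kappa$ is strong in $\mathcal W|\lambda$, then by Lemma 2.1 it is strong in $\mathcal W|\delta_n$ for any $\delta_n>\kappa$. ∎

We use the following terms.

* A plain premouse $M$ is *based* if $\mathcal W|\lambda\triangleleft M$ and $\lambda$ is a cardinal of $M$.
* An *$n$-map* is an elementary embedding between plain premice of height at least $\delta_n$ that is the identity on $\delta_n$.
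* An *$n$-tree* is a countable normal tree on a based premouse, with all indices above $\lambda$ and all critical points at least $\delta_n$.
* An *$n$-iteration* consists of finitely many rounds. In each round we form an $n$-tree and pass to a based initial segment of its last model. The result is an *$n$-iterate*.
* An $n$-iteration is *simple* if it has no truncations and no drops on its main branches. Its iteration map is then an $n$-map.

By (F3), an $n$-map between iterable based premice copies $n$-iterations to $n$-iterations, and the final copy map is an $n$-map.

**Lemma 3.2.**

1. *$\mathcal W$ is iterable in $V$.*
2. *Let $Q$ be based, with an $n$-map into a $0$-iterate of $\mathcal W$. Let $F$ be on the sequence of the last model of a $0$-tree on a $0$-iterate of $\mathcal W$. Suppose that $\mu=\operatorname{crit}(F)\le\delta_n$ and $\operatorname{dom}(F)=\mathcal P(\mu)\cap\mathcal W$. Then $\operatorname{Ult}(Q,F)$ is well-founded and iterable.*

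*Proof.* Suppose a condition forces a counterexample. Work in $W$. Take an elementary $\sigma:H\to H_\theta$, with $\theta$ large, $H$ countable and transitive, and the relevant objects in the range. Choose an $H$-generic $\bar g\in W$ containing the preimage of the condition. Then $H[\bar g]$ contains a counterexample for $\bar{\mathcal W}=\sigma^{-1}(\mathcal W)$, and its failure of iterability is a failure in $W$. For (1) this contradicts (F3).

For (2), write the counterexample as $\bar Q$, $k:\bar Q\to\bar P$, and $\bar F$ on the sequence of $\bar R$, with critical point $\bar\mu$. Copy the iterations leading to $\bar P$ and $\bar R$ onto $\mathcal W$. We obtain $\sigma_1:\bar P\to P$ and $\sigma_2:\bar R\to R$, both agreeing with $\sigma$ on $\bar{\mathcal W}|\bar\lambda$. Let $F^*$ be the extender of $R$ corresponding to $\bar F$. Its critical point is $\mu^*=\sigma(\bar\mu)$, and it measures all subsets of $\mu^*$ in $W$.

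The extender $F^*$ is countably complete in $W$. Indeed, suppose $a_m\in F^*(X_m)$ for $m<\omega$. Enumerate $\bigcup_m a_m$, and consider the tree of finite attempts to build an order-preserving map from this set to $\mu^*$ that sends each $a_m$ into $X_m$. This tree belongs to $H_{(\mu^*)^+}=\mathcal W|(\mu^*)^+$. Its image in the transitive ultrapower of that structure by $F^*$ has a branch, given by the identity map. So the original tree has no rank function, and it has a branch.

Hence there is an order-preserving $\tau:\lambda_{\bar F}\to\mu^*$ such that
$$a\in\bar F(X)\ \Longrightarrow\ \tau[a]\in\sigma(X).$$
Put $e=\sigma_1\circ k$. Since $k$ is the identity on $\bar\mu$, we have $X\subseteq k(X)$, and so $\sigma(X)=\sigma_1(X)\subseteq e(X)$. By Łoś's theorem, $[a,f]\mapsto e(f)(\tau[a])$ is an elementary embedding of $\operatorname{Ult}(\bar Q,\bar F)$ into $P$. But $P$ is iterable in $W$, which contradicts (F3). ∎

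The next proof adapts Woodin's argument for the uniqueness of definable embeddings [5, Theorem 3.4].

**Lemma 3.3.** *For every premouse $P$ there is at most one cofinal elementary embedding $\mathcal W\to P$.*

*Proof.* Let $k:\mathcal W\to P$ be cofinal and elementary. Form the ultrapower of $W$ with elements $[a,f]$, where $f\in W$ is a function, $\operatorname{dom}f\in\mathcal W$, and $a\in k(\operatorname{dom}f)$. All subsets of $\operatorname{dom}f$ in $W$ lie in $\mathcal W$, so Łoś's theorem holds.

This ultrapower is well-founded. Suppose $([a_m,f_m])_m$ is descending. Since the forcing has size $\lambda$, there is in $W$ some $Y\prec H_\theta^W$ of size $\lambda$ that includes $\lambda+1$ and contains all the $f_m$. The collapse $\bar f_m$ of $f_m$ lies in $\mathcal W$ and has the same domain. Then $(k(\bar f_m)(a_m))_m$ is an $\in$-descending sequence in $P$, which is impossible.

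Every function in $W$ from an element of $\mathcal W$ into $\mathcal W$ belongs to $\mathcal W$, and $k$ is cofinal. So the ultrapower map $\hat k$ extends $k$ and sends $\mathcal W$ to $P$. Thus $\hat k:L[\mathcal W]\to L[P]$.

Suppose the lemma fails. Embeddings of premice are determined by their action on ordinals. Let $\xi$ be least such that $k(\xi)\ne k'(\xi)$ for some $P$ and some cofinal elementary $k,k':\mathcal W\to P$. By the homogeneity of the collapse, $\xi$ is definable in $W$ from $\mathcal W$. Hence $\hat k(\xi)$ and $\hat k'(\xi)$ are defined in $L[P]$ from $P$ by the same formula. They are equal, a contradiction. ∎

We deduce an analogue of the maximality of the core model [10, 13].

**Lemma 3.4.** *Let $\mathcal U$ be a countable normal tree on $\mathcal W$ with indices in $(\lambda,\nu)$, where $\lambda<\nu<\omega_1$. Let its last model $R$ have height at least $\nu$. Suppose that $(R\|\nu,F)$ is a premouse, $\operatorname{crit}(F)=\delta_i$, and $\operatorname{Ult}(\mathcal W,F)$ is iterable. Then $F=E^R_\nu$.*

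*Proof.* Let $j:\mathcal W\to U=\operatorname{Ult}(\mathcal W,F)$. Then $U$ is tall, $U\|\nu=R\|\nu$, and $\nu$ is a cardinal of $U$. Compare $\mathcal W$ with $U$, continuing $\mathcal U$. The $U$-side uses only indices above $\nu$, so no extender is used on both sides.

Both sides end in the same tall premouse $P$ without dropping. If the comparison lasts $\omega_1$ stages, this is Lemma 2.2. Otherwise, by (F2) and (F6), the sides do not both drop. If just one dropped, its final model would be countable and unsound, yet a proper initial segment of the other, which is impossible.

Let $k:\mathcal W\to P$ and $l:U\to P$ be the iteration maps. By Lemma 3.3, $k=l\circ j$.

Suppose $l$ has a critical point $\kappa<\lambda_F$. By Lemma 2.1, $\kappa$ is strong in $U|\lambda_F=j(\mathcal W|\delta_i)$, so $\kappa<\delta_i$ by Lemma 3.1. Then $k$ also has critical point $\kappa$ and agrees with $l$ on $\mathcal P(\kappa)$. By (F2) and (F4), both sides use the same extender, a contradiction.

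So $l$ is the identity on $\lambda_F$. It follows that $\operatorname{crit}(k)=\delta_i$ and $F(X)=k(X)\cap\lambda_F$. By (F4), $F$ is the first extender used in $k$. The only extender of index $\nu$ that the $\mathcal W$-side can use is $E^R_\nu$. ∎

## 4. Good mice

Let $\mathcal B_n$ be the class of countable based premice in which $\delta_0,\dots,\delta_{n-1}$ are strong. Put
$$\mathcal G_n=\{M\in\mathcal B_n:\text{ there is an $n$-map from $M$ into an $n$-iterate of }\mathcal W\}.$$
Copying gives the following closure property.

> **(C)** If $M\in\mathcal G_n$, $M'\in\mathcal B_n$, and $M'$ has an $n$-map into an $n$-iterate of $M$, then $M'\in\mathcal G_n$.

**Proposition 4.1.**

1. *$\mathcal G_n$ is $\Pi^1_{n+2}(r)$ in the codes.*
2. *For every nonempty countable family $(M_k)$ in $\mathcal G_n$, there are $n$-trees on the $M_k$ whose last models are linearly ordered by $\trianglelefteq$. The trees whose last model is shortest do not drop on their main branches.*

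*Proof.* Call an extender *$n$-low* if its index is above $\lambda$ and its critical point is below $\delta_n$. Let $\mathcal D_0$ consist of the iterable members of $\mathcal B_0$. For $n>0$, let $\mathcal D_n$ consist of the iterable $M\in\mathcal B_n$ such that

> for all $Q\in\mathcal D_{n-1}$ and all $n$-low $F$ on the last model of an $n$-tree on $M$, the premouse $\operatorname{Ult}(Q,F)$ is iterable.

The class $\mathcal D_0$ is $\Pi^1_2(r)$. The displayed condition has the form $\forall Q\,(Q\in\mathcal D_{n-1}\to\Pi^1_2(r))$. Hence $\mathcal D_n$ is $\Pi^1_{n+2}(r)$.

We prove $\mathcal G_n=\mathcal D_n$ and (2) by induction on $n$. Write "low" for "$n$-low". By Lemmas 2.1 and 3.1, every low extender occurring below has critical point $\delta_i$ for some $i<n$. In particular there are none if $n=0$.

*Step 1: $\mathcal G_n\subseteq\mathcal D_n$.* Let $\pi$ be an $n$-map from $M\in\mathcal B_n$ into an $n$-iterate of $\mathcal W$. Then $M$ is iterable. Suppose $n>0$, let $Q\in\mathcal D_{n-1}=\mathcal G_{n-1}$, and let $F$ be low on the last model of an $n$-tree on $M$.

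Copy this tree by $\pi$. Let $\pi'$ be the last copy map and $F^*$ the extender corresponding to $F$. Since $\pi'$ is the identity on $\mathcal W|\delta_n$, the map $[a,f]\mapsto[\pi'(a),f]$ embeds $\operatorname{Ult}(Q,F)$ elementarily into $\operatorname{Ult}(Q,F^*)$. The latter is iterable by Lemma 3.2(2), applied with $n-1$.

*Step 2: if $M\in\mathcal D_n$ and $F$ is low on the last model of an $n$-tree on $M$, then $\operatorname{Ult}(\mathcal W,F)$ is iterable.* Otherwise take a countable $X\prec H_\theta$ containing $\mathcal W$ and $F$. Its collapse fixes $F$ and sends $\mathcal W$ to $Q=\mathcal W\|(X\cap\omega_1)$. Then $\operatorname{Ult}(Q,F)$ is not iterable. But the inclusion of $Q$ in $\mathcal W$ is elementary, so $Q\in\mathcal G_{n-1}=\mathcal D_{n-1}$. This contradicts $M\in\mathcal D_n$.

Now let $(M_k)$ be a nonempty countable family in $\mathcal D_n$. Compare the $M_k$ and $\mathcal W$ simultaneously. All indices are above $\lambda$, and by Lemma 2.2 the comparison stops at a countable stage.

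*Step 3: no low extender is used.* Suppose otherwise, and let $F$ be a low extender used at the first such stage. Let $\nu$ be its index, $\delta_i$ its critical point, and $R$ the current model on the $\mathcal W$-side. Then $F=E^R_\nu$: if $F$ comes from another side, this follows from Step 2 and Lemma 3.4. Since there is a disagreement at $\nu$, the current model $S$ on the side of some $M=M_k$ has height at least $\nu$ and $E^S_\nu\ne F$.

From this stage on, discard the other sides and compare only these two. This comparison also stops at a countable stage. Let $P$ be the final model on the $M$-side and $R'$ the final model on the $\mathcal W$-side.

The $M$-side never uses a low extender. By Step 2 and Lemma 3.4, the first one would also occur on the $\mathcal W$-side, and so would not be a disagreement. Also $P\trianglelefteq R'$, because $P$ is countable and $R'$ is tall or unsound.

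The $\mathcal W$-side applies $F$ to $\mathcal W$ itself, since $\delta_i<\lambda$. So by (F1), all extenders on its main branch have index at least $\nu$. If the $M$-side dropped, then $P=R'$ and both sides would drop. By (F6), both would use the same extender at a stage of the two-sided comparison, which is impossible.

Thus there is an $n$-map $M\to P$, and $\delta_i$ is strong in $P$. We have $P\|\nu=R\|\nu$, and $\lambda_F$ is a limit cardinal of $P$. By Lemma 2.1, $\delta_i$ is strong in $P|\lambda_F$. But $\mathcal W|\delta_i\prec P|\lambda_F$, so this contradicts Lemma 3.1(2).

*Step 4: conclusion.* All trees in the simultaneous comparison are therefore $n$-trees. Their final models are not all equal. Otherwise the common model would be countable, so the $\mathcal W$-side would drop, and then every side would drop. By (F6), all sides would use the same extender at some stage.

So the shortest final model $P$ is a proper initial segment of another one. It is therefore sound and countable. Hence the sides ending in $P$ do not drop, and the $\mathcal W$-side is not among them. This proves (2) for $\mathcal D_n$. Applied to a family with one member, it also gives $\mathcal D_n\subseteq\mathcal G_n$. ∎

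## 5. Certificates and correctness

Suppose $\mathcal W|\delta_n\prec M$. Then $M\models\mathrm{ZFC}$, and its strong cardinals are $\delta_0,\dots,\delta_{n-1}$. Call a set-generic extension $M[g]$, with $g\in V$, *adequate* if these cardinals are countable in it.

Let $\varphi$ be a formula of second-order arithmetic. Say that $M$ *certifies* $\varphi(x)$ if there are a countable $\bar M$, an $n$-map $\bar M\to M$, and an adequate extension $\bar M[h]$ that contains $x$ and satisfies $\varphi(x)$. For an $\omega$-sequence $f$, put $x_f(j)=f(3j)$.

**Lemma 5.1.** *Fix $n$, $\varphi$, and a surjection $d:\omega\to\delta_n$. For each $M\succ\mathcal W|\delta_n$ there is a tree $T^M$ on $o(M)$ such that:*

1. *$M$ certifies $\varphi(x)$ if and only if $x=x_f$ for some $f\in[T^M]$.*
2. *If $\pi:M\to M'$ is an $n$-map, then $s\in T^M\iff\pi(s)\in T^{M'}$.*
3. *The construction of $T^M$ from $M$ and $d$ is absolute for transitive models of $\mathrm{ZFC}^-$.*

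*Proof.* Enumerate the formulas of the language of premice so that the $j$-th has its free variables among $v_0,\dots,v_j$. For $e:\omega\to o(M)$, let $t_e\in2^\omega$ record which formulas hold in $M$ of
$$(d(0),e(0),d(1),e(1),\dots).$$
Then $t_e{\restriction}l$ depends only on $e{\restriction}l$.

The Skolem hull of $\delta_n\cup\operatorname{ran}e$ in $M$ is isomorphic to a term model that is uniformly arithmetic in $t_e$. The collapses of these hulls are exactly the countable $\bar M$ with an $n$-map into $M$.

The assertion that the term model has an adequate extension containing $x$ and satisfying $\varphi(x)$ is $\Sigma^1_1$ in $(x,t_e)$. It says that there are a forcing, a generic filter, a name evaluating to $x$, and a condition in the filter forcing the required statements. Fix a recursive tree $S$ such that the assertion is equivalent to $\exists w\,(x,t_e,w)\in[S]$.

Read a finite sequence $s$ of ordinals of $M$ as
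$$x(0),w(0),e(0),x(1),w(1),e(1),\dots.$$
Put $s\in T^M$ if its $x$- and $w$-entries are finite and $(x{\restriction}l,t_e{\restriction}l,w{\restriction}l)\in S$ whenever $3l\le|s|$. All three properties follow. ∎

An *$n$-model* is a countable $M\succ\mathcal W|\delta_n$ that has an $n$-map into an initial segment of a $0$-iterate of $\mathcal W$. The following are $n$-models:

* $N_E$, whenever $E$ is total with critical point $\delta_n$;
* any countable premouse with an $n$-map into an $n$-model;
* any $N\succ\mathcal W|\delta_n$ that is an initial segment of an $n$-model or of an $(n+1)$-model.

**Proposition 5.2.** *Every adequate extension $M[g]$ of an $n$-model is $\Sigma^1_{n+2}$-correct. That is, it agrees with $V$ on $\Sigma^1_{n+2}$ statements about its reals.*

*Proof.* We use induction on $n$.

Let $n=0$. Some $N_E\succ\mathcal W|\delta_0$ has a total extender with critical point $\delta_0$ on its sequence. By elementarity, $\mathcal W|\delta_0$, and hence $M$, has total extenders with arbitrarily large critical points. Choose one whose critical point is above the rank of the forcing. Since $M$ is iterable, we can iterate this extender and its images $\omega_1$ times. The iteration map lifts to an elementary embedding of $M[g]$ into a transitive model containing all countable ordinals. Shoenfield's theorem gives $\Sigma^1_2$-correctness.

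Now assume the proposition for $n$. Let $M[g]$ be an adequate extension of an $(n+1)$-model, and put $\delta=\delta_n$. Since $\delta$ is strong in $M$, we can choose a total $F$ on the sequence of $M$, with critical point $\delta$, such that $N=M|\lambda_F$ contains the forcing, its subsets in $M$, and all nice names for reals. Then $N[g]$ and $M[g]$ have the same reals.

The premouse $N$ is an $n$-model, so $N[g]$ is $\Sigma^1_{n+2}$-correct. It remains to consider a $\Pi^1_{n+2}$ formula $\varphi$ and a real $x\in N[g]$ such that $\varphi(\langle x,y\rangle)$ holds for some $y\in V$. We must find such a $y$ in $N[g]$.

By Lemma 3.1, choose $N_0\triangleleft N_1\triangleleft\mathcal W$, both of the form $N_E$ with $\operatorname{crit}(E)=\delta$, such that $\lambda<o(N_0)$ and $x,y\in N_0[G]$. By induction, $N_0[G]\models\varphi(\langle x,y\rangle)$.

Let $\pi$ witness that $M$ is an $(n+1)$-model. Then $\operatorname{Ult}(\mathcal W,F)$ embeds into $\operatorname{Ult}(\mathcal W,\pi(F))$, so it is well-founded by Lemma 3.2. Let $j:\mathcal W\to\operatorname{Ult}(\mathcal W,F)$ be the ultrapower map. Applying $j$ to $\mathcal W|\delta\prec N_1$ gives
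$$N=j(\mathcal W|\delta)\prec j(N_1).$$
The height of $N$ is a cardinal of $j(N_1)$. So $g$ is generic over $j(N_1)$, and $N[g]\prec j(N_1)[g]$, with predicates for the ground extender sequences.

Choose a surjection $d:\omega\to\delta$ in $N[g]$, and form the trees of Lemma 5.1 for $n$, $\varphi$ and $d$. The map $j{\restriction}N_0:N_0\to j(N_0)$ is an $n$-map. Hence $\mathcal W|\delta\prec j(N_0)$, and $j(N_0)$ certifies $\varphi(\langle x,y\rangle)$. By absoluteness of well-foundedness, $j(N_1)[g]$ satisfies:

> There are a proper initial segment $P\succ\mathcal W|\delta$ of the ground premouse, a real $y'$, and $f\in[T^P]$ with $x_f=\langle x,y'\rangle$.

The parameters $x$, $d$ and $\mathcal W|\delta$ lie in $N[g]$. So there are such $P$, $y'$ and $f$ in $N[g]$. This $P$ is an $n$-model that certifies $\varphi(\langle x,y'\rangle)$. Thus $\varphi(\langle x,y'\rangle)$ holds in an adequate extension of an $n$-model, and by induction it is true. ∎

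**Corollary 5.3.** *All projective sets are regular.*

*Proof.* Let $A$ be $\Sigma^1_{n+2}(z)$. Choose $E$ with critical point $\delta_n$ such that $\lambda<\lambda_E$ and $z\in Z=N_E[G]$. By Proposition 5.2, every set-generic extension of the countable model $Z$ computes $A$ correctly.

Now use Solovay's argument. On the reals that are random over $Z$, the set $A$ agrees with a Borel set representing the Boolean value of its defining formula. Almost all reals are random over $Z$, so $A$ is measurable. Cohen forcing gives the Baire property in the same way. ∎

## 6. Scales and uniformization

Fix $n$.

### The order

Consider pairs $(M,s)$, where $M$ is countable and based and $s$ is a finite sequence of ordinals of $M$. For $|s|=|s'|$, put $(M,s)\le(M',s')$ if there are an $n$-iteration of $M'$ with result $P$ and an $n$-map $\pi:M\to P$ such that either

* the iteration is not simple, or
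* it is simple, with iteration map $i$, and $\pi(s)\le_{\rm lex}i(s')$.

Define $<$ in the same way, using $<_{\rm lex}$. Write $a\sim b$ if $a\le b\le a$. Both $\le$ and $<$ are $\Sigma_1$ over $H_{\omega_1}$ in the parameter $r$. They are therefore $\Sigma^1_2(r)$ in the codes.

**Lemma 6.1.** *For each $k$, the relation $\le$ prewellorders the pairs $(M,s)$ with $M\in\mathcal G_n$ and $|s|=k$. Its strict part is $<$.*

*Proof.* Reflexivity is clear. Suppose $a\le b\le c$. Copy the iteration witnessing $a\le b$ along the $n$-map witnessing $b\le c$, and append it to the iteration witnessing $b\le c$. This shows $a\le c$. It shows $a<c$ if either hypothesis holds with $<$.

Suppose $(M_0,s_0)>(M_1,s_1)>\cdots$. Repeated copying gives an iteration of $M_0$ with stages $P_j$ and $n$-maps $\pi_j:M_j\to P_j$. Since $M_0$ is iterable, the part from $P_j$ to $P_{j+1}$ is simple for all large $j$, and the direct limit is well-founded. For large $j$, the images of the $\pi_j(s_j)$ in this limit decrease lexicographically, which is impossible. So $<$ is well-founded. In particular, $a\le b$ and $b<a$ cannot both hold.

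Finally, given $a=(M,s)$ and $b=(M',s')$, apply Proposition 4.1(2) to $M$ and $M'$. If one final model is shorter, the corresponding pair is $<$ the other. If the final models are equal, both iterations are simple, and we compare the images of $s$ and $s'$. In every case $a\le b$ or $b<a$. ∎

Let $|M,s|$ be the rank of $(M,s)$ in this prewellorder. For premice in $\mathcal G_n$, the definitions and Lemma 6.1 give:

* **(O1)** $(M,s)\le(M',s')$ implies $(M,s{\restriction}l)\le(M',s'{\restriction}l)$.
* **(O2)** If $i:M\to P$ is the map of a simple $n$-iteration, then $(M,s)\sim(P,i(s))$.
* **(O3)** $(M,s)\sim(M,s')$ implies $s=s'$.

Suppose that countably many $M_k\in\mathcal G_n$ have equivalent pairs $(M_k,\emptyset)$. In Proposition 4.1(2), no final model can then be shorter than another. Hence:

* **(O4)** Such $M_k$ have a common simple $n$-iterate.

By (O1)–(O4), if $(M,s)\sim(M',s')$, then $s$ and $s'$ have the same image in a common iterate. In particular, they have the same finite entries.

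### Witnesses

Let $A=\{x:\varphi(x)\}$, where $\varphi$ is $\Sigma^1_{n+3}$. Form the trees $T^M$ for $n$, $\varphi$ and a surjection $d:\omega\to\delta_n$ read off from $r$.

A *candidate for $x$* is a pair $(M,f)$ such that $M$ is countable and based, $\mathcal W|\delta_n\prec M$, $f\in[T^M]$, and $x_f=x$. It is a *witness for $x$* if also $M\in\mathcal G_n$. Being a candidate is $\Delta^1_2(r)$ in the codes. By Proposition 4.1, being a witness is $\Pi^1_{n+2}(r)$.

**Lemma 6.2.**

1. *$x\in A$ if and only if $x$ has a witness.*
2. *If $(M,f)$ is a witness, $(M',f')$ is a candidate, and $(M',f'{\restriction}k)\le(M,f{\restriction}k)$, then $(M',f')$ is a witness.*
3. *Let $(M_k,f_k)$, $k<\omega$, be witnesses such that $(M_k,f_k{\restriction}l)\sim(M_l,f_l{\restriction}l)$ whenever $l\le k$. Then there is a witness $(P,f)$ with $(P,f{\restriction}k)\sim(M_k,f_k{\restriction}k)$ for all $k$.*

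*Proof.* (1) If $(M,f)$ is a witness for $x$, then $M$ is an $n$-model that certifies $\varphi(x)$. By Proposition 5.2, $\varphi(x)$ holds in a $\Sigma^1_{n+2}$-correct model, so it is true.

Conversely, let $x\in A$. Choose $E$ with critical point $\delta_n$ and $\lambda_E>\lambda$ such that $N_E[G]$ contains $x$ and a real instantiating the leading existential quantifier of $\varphi(x)$. Then $N_E\in\mathcal G_n$, and $N_E[G]\models\varphi(x)$ by Proposition 5.2. So $N_E$ certifies $\varphi(x)$.

(2) We have $M'\in\mathcal B_n$ because $\mathcal W|\delta_n\prec M'$. Now apply (C).

(3) By (O4) there are simple iteration maps $i_k:M_k\to P$. Then $\mathcal W|\delta_n\prec P$, and $P\in\mathcal G_n$ by (C). By (O2) and (O3), the sequences $i_k(f_k{\restriction}k)$ extend one another. By Lemma 5.1(2), their union $f$ is a branch of $T^P$. ∎

We also use the following consequence of (O1).

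> **(M)** If $(M,f)$ minimizes $|M,f{\restriction}k|$ within a set of witnesses, then it minimizes $|M,f{\restriction}l|$ within that set for every $l\le k$.

### The scale

For $x\in A$ put
$$\psi_k(x)=\min\{|M,f{\restriction}k| : (M,f)\text{ is a witness for }x\}.$$

**Proposition 6.3.** *$(\psi_k)_{k<\omega}$ is a $\Sigma^1_{n+3}(r)$-scale on $A$.*

*Proof.* Suppose that $x_j\in A$ and $x_j\to x$, and that for each $k$ the sequence $(\psi_k(x_j))_j$ is eventually equal to $\gamma_k$. For each $k$, choose $j$ such that $x_j{\restriction}k=x{\restriction}k$ and $\psi_l(x_j)=\gamma_l$ for all $l\le k$. Choose a witness $(M_k,f_k)$ for this $x_j$ with $|M_k,f_k{\restriction}k|=\gamma_k$.

By (M), $|M_k,f_k{\restriction}l|=\gamma_l$ for $l\le k$. Lemma 6.2(3) gives a witness $(P,f)$ with $|P,f{\restriction}k|=\gamma_k$ for all $k$. Equivalent pairs have the same finite entries, so $x_f=x$. Thus $x\in A$ and $\psi_k(x)\le\gamma_k$ for all $k$. So $(\psi_k)$ is a scale.

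Put $\psi_k(y)=\infty$ for $y\notin A$. We must show that the two relations
$$x\in A\ \wedge\ \psi_k(x)\le\psi_k(y),\qquad\qquad x\in A\ \wedge\ \psi_k(x)<\psi_k(y)$$
are $\Sigma^1_{n+3}(r)$ in $(k,x,y)$. By Lemma 6.2(1) and (2), the first is equivalent to:

> There is a witness $(M,f)$ for $x$ such that no **candidate** $(M',f')$ for $y$ satisfies $(M',f'{\restriction}k)<(M,f{\restriction}k)$.

The second is equivalent to the same statement with $\le$ in place of $<$. The clause about candidates is $\Pi^1_2(r)$, and being a witness is $\Pi^1_{n+2}(r)$. So both relations are $\Sigma^1_{n+3}(r)$. ∎

### Uniformization

The usual passage from scales to uniformization uses a universal real quantifier. We therefore argue directly.

**Proposition 6.4.** *The relation $\{(x,y):\langle x,y\rangle\in A\}$ has a $\Sigma^1_{n+3}(r)$ uniformization.*

*Proof.* Say that a candidate is *over $x$* if it is a candidate for $\langle x,y\rangle$ for some $y$. Let $A^*(x,y)$ hold if

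> there is a witness $(M,f)$ for $\langle x,y\rangle$ such that there are no $k$ and no candidate $(M',f')$ over $x$ with $(M',f'{\restriction}k)<(M,f{\restriction}k)$.

As before, $A^*$ is $\Sigma^1_{n+3}(r)$. By Lemma 6.2(1), $A^*(x,y)$ implies $\langle x,y\rangle\in A$. By Lemma 6.2(2), the condition on $(M,f)$ says exactly that it minimizes $|M,f{\restriction}k|$ among the witnesses over $x$, for every $k$.

Two such minimizing witnesses are equivalent at every length, so they have the same finite entries. Hence $x$ determines $y$.

Finally, suppose there is a witness over $x$. For each $k$, choose a witness $(M_k,f_k)$ over $x$ that minimizes $|M_k,f_k{\restriction}k|$. By (M), these satisfy the hypothesis of Lemma 6.2(3). The resulting witness $(P,f)$ is over $x$, since finite entries are preserved, and it is minimal at every length. So $A^*(x,y)$ holds for some $y$. ∎

*Proof of Theorem 3.* Regularity is Corollary 5.3. For $m=2$, the scale and uniformization properties are theorems of ZFC [9, 4E]. For $m=n+3$, every $\Sigma^1_m(r,z)$ set is the section at $(r,z)$ of a $\Sigma^1_m$ set. Apply Propositions 6.3 and 6.4 to that set and take sections. For uniformization, treat $(r,z)$ as part of the input variable. ∎

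## 7. The equiconsistency

We use the lower bound in Theorem A in the form in which it is proved.

**Theorem B** (Schindler; Hauser–Schindler). *Assume (T1) and that $0^{\rm hg}$ does not exist. Then the core model $K$ exists and is iterable, and $K|\omega_1$ has infinitely many strong cardinals.*

For Steel's core model this is [11, Theorem 0.2]; see also [6]. The construction of $K$ in ZFC below $0^{\rm hg}$, and the transfer of the argument to it, are in [12, §8 and the proof of Theorem 9.1].

*Proof of Theorem 1.* Clearly (T4) implies (T1) and (T2). Conversely, suppose (T1) is consistent.

We may assume that $0^{\rm hg}$ does not exist. Indeed, its existence yields a set model of ZFC with a proper class of strong cardinals. It therefore implies Con(T3), and so Con(T1) by Theorem A. By Gödel's second incompleteness theorem, (T1) is consistent with the nonexistence of $0^{\rm hg}$.

Work in a model of this theory. By Theorem B and (F5), there is a $K$-cardinal $\lambda$ such that infinitely many cardinals below $\lambda$ are strong in $K|\lambda^{+K}$. Take the least such $\lambda$, and put $\mathcal W=K|\lambda^{+K}$.

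By minimality and (F5), the strong cardinals of $\mathcal W$ below $\lambda$ have order type $\omega$ and supremum $\lambda$. There are no others, since $\lambda$ is singular in $\mathcal W$ and is its largest cardinal.

Let $W=L[\mathcal W]\subseteq K$. The universe of $\mathcal W$ is $H_{\lambda^+}$ as computed in $K$, and hence as computed in $W$. By (F1), $\mathcal W$ is iterable in $W$. So $W$ satisfies (H), and Theorem 3 gives a model of (T4). ∎

The statement in Corollary 2 follows from (T4) and implies (T1) over ZFC. Since (T4) refutes $\boldsymbol\Delta^1_2$-determinacy, the corollary follows.
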